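\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
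\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{How Likely is a Random Symmetric Pencil\\ to Have Many Real Eigenvalues?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines the exponential rate of the probability that two random real quadratic forms in $n$ variables are simultaneously diagonalizable. For two independent matrices from the Gaussian Orthogonal Ensemble this probability is $(e/4)^{n^2/8+O(n^{3/2})}$. More generally, we find the rate of the probability that their pencil has exactly $k$ real eigenvalues, uniformly in~$k$. We also obtain the upper tail of the total Betti number of an intersection of two random quadrics, and a large deviation principle for the spectrum of the pencil.
\end{abstract}

\section{Introduction}
Let $A$ and $B$ be real $n\times n$ matrices. The \emph{eigenvalues} of the pencil $(A,B)$ are the zeros $[z_1:z_2]\in\CP^1$ of $\det(z_2A-z_1B)$. When all entries are independent standard Gaussians, the number of real eigenvalues is well understood. Edelman, Kostlan and Shub \cite{EKS} found its mean, and Forrester and Mays \cite{FM} found its distribution. From this Bergqvist and Forrester \cite{BF} computed the probability that a Gaussian $n\times n\times 2$ tensor has real rank $n$. It is the probability that all eigenvalues are real, and it equals
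\begin{equation}\label{BF}
(e/4)^{n^2/4+O(\log n)}.
\end{equation}
Our subject is the corresponding problem for \emph{symmetric} $A$ and $B$. Although each of the two matrices has a real spectrum, most eigenvalues of their pencil are typically not real.

\begin{dfn}
We write $A\sim\mathrm{GOE}(n)$ if $A$ is a real symmetric $n\times n$ matrix with density proportional to $e^{-|A|^2/2}$, where $|\cdot|$ is the Frobenius norm. A \emph{Gaussian symmetric pencil} of size $n$ is a pair of independent matrices $A,B\sim\mathrm{GOE}(n)$. Its number of real eigenvalues is denoted by $\cR_n$.
\end{dfn}

The random variable $\cR_n$ governs the topology of the intersection of two Kostlan quadrics,
\[\cQ:=\{x\in\RP^{n-1}\mid x^TAx=x^TBx=0\};\]
see Lerario \cite{L}. The work of Lerario and Lundberg \cite{LL} gives $\E\,\cR_n\sim 2\sqrt{n/\pi}$. We are not aware of a symmetric counterpart of \eqref{BF} in the literature. There is an easy lower bound: all eigenvalues are real when $B$ is definite, and by \cite{DM} this has probability $3^{-n^2/4+o(n^2)}$.

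The obstacle is the joint density of the eigenvalues. The results for non-symmetric matrices and pencils in \cite{BZ,BF,E,FM,GPTW} rest on product formulas for this density, which come from the Schur decomposition. That decomposition destroys symmetry. For the related ensemble of complex symmetric matrices, Xiao, Chen and Ryu \cite{XCR} recently identified the density as a scattering state of the Calogero model, and it is not a Coulomb gas.

To state the main result we put, for $0\le\alpha\le1$,
\[
\Phi(\alpha):=\frac18\int_0^\alpha\frac{(\alpha-h)^2}{1-h^2}\dd h=\frac{(1+\alpha)^2\log(1+\alpha)-(1-\alpha)^2\log(1-\alpha)-2\alpha}{16}.
\]

\begin{thm}[The probability of $k$ real eigenvalues]\label{main}
There is a constant $C$ such that for all $n\geq2$ and all $0\le k\le n$ with $k\equiv n \pmod 2$,
\[
-Cn^{3/2}\;\le\;\log\Prob(\cR_n=k)+n^2\,\Phi(k/n)\;\le\;Cn\log n .
\]
\end{thm}

The proof is in Section \ref{sec:main}. The case $k=n$ has the following meaning.

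\begin{cor}\label{cor:diag}
Up to null sets the following three events coincide: all eigenvalues of $(A,B)$ are real; $A$ and $B$ are simultaneously diagonalizable by a real congruence; the $n\times n\times2$ tensor with slices $A,B$ has real rank $n$. Their probability is
\[(e/4)^{n^2/8+O(n^{3/2})}.\]
\end{cor}
\begin{proof}
Almost surely $A$ is invertible and the eigenvalues are distinct. If they are all real, a basis of eigenvectors diagonalizes both forms, and then the rank is $n$. If the rank is $n$, then $A=XD_1Y$ and $B=XD_2Y$ with real diagonal $D_1,D_2$, so all eigenvalues are real. Finally, $\Phi(1)=\frac18\log\frac4e$.
\end{proof}

Thus, at the leading order, symmetry replaces the probability \eqref{BF} by its square root. Since $\Phi(1)\approx0.048$ and $\frac14\log3\approx0.275$, pencils with definite $B$ make up a vanishing part of this event. The function $2\Phi$ was found by Forrester \cite{F}, who derived it from an electrostatic hypothesis as the rate for non-symmetric pencils. We use his equilibrium measure in Section~\ref{sec:main}.

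Let $b(\cQ)$ be the sum of the Betti numbers of $\cQ$ with coefficients in $\mathbb Z/2$. Its mean is $n+O(\sqrt n)$ and its maximal value is $2n+O(1)$; see \cite{L,LL}. We obtain the rate for the range in between.

\begin{cor}\label{cor:betti}
For fixed $0<\alpha<1$ we have $\log\Prob\big(b(\cQ)\ge(1+\alpha)n\big)=-\Phi(\alpha)n^2+O(n^{3/2})$.
\end{cor}

\begin{rem}
As $\Phi(\alpha)\sim\alpha^3/24$ for $\alpha\to0$, Theorem \ref{main} determines $\log\Prob(\cR_n=k)$ up to a factor $1+o(1)$ whenever $k/n^{5/6}\to\infty$. It does not describe the fluctuations of $\cR_n$ around its mean.
\end{rem}

\subsection{Comparison with a Coulomb gas}
We identify $\CP^1$ with the unit sphere in $\R^3$, so that $\RP^1$ is the equator and conjugation is the reflection in it. The \emph{chordal distance} is $[z,w]:=|z_1w_2-z_2w_1|$, computed with representatives of norm one. It is half the Euclidean distance. A \emph{configuration} of size $n$ is a multiset $\zeta=\{\zeta_1,\dots,\zeta_n\}\subset\CP^1$ that is invariant under conjugation. We write
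\[
\Delta(\zeta):=\prod_{i<j}[\zeta_i,\zeta_j],\qquad \cE(z,w):=-\log[z,w],\qquad \cE(\mu,\nu):=\iint\cE(z,w)\dd\mu(z)\dd\nu(w).
\]

\begin{thm}[Large deviations of the spectrum]\label{ldp}
On the space of conjugation invariant probability measures on $\CP^1$, with the weak topology, the empirical measure of the eigenvalues of a Gaussian symmetric pencil satisfies the large deviation principle with speed $n^2$ and rate function
\[I(\mu)=\tfrac14\,\cE(\mu,\mu)-\tfrac18.\]
\end{thm}

Both theorems follow from the next one, which compares the law of the spectrum with the weight $e^{n^2/8}\Delta^{1/2}$. For a configuration $\xi$ of distinct points we measure crowding by
\[
\kappa(\xi):=\log n+\max_i\sum_{j\ne i}\log\Big(1+\frac1{n[\xi_i,\xi_j]^2}\Big).
\]

\begin{thm}[Bounds for the joint law of the eigenvalues]\label{gas}
There is a constant $C$ such that the following holds for all sufficiently large $n$.
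\begin{enumerate}
\item[(1)] The probability that the spectrum of $(A,B)$ lies in a Borel set $\cS$ of configurations is at most
\[e^{n^2/8+Cn\log n}\,\sup_{\zeta\in\cS}\Delta(\zeta)^{\frac12-\frac1{2n}}.\]
\item[(2)] Let $\xi$ be a configuration of $m$ distinct points, $k_1$ of them real, with $0\le n-2m\le3$. With probability at least
\[e^{n^2/8-Cn\kappa(\xi)}\,\Delta(\xi)^2\]
the pencil has all of the following properties: $\lfloor\cR_n/2\rfloor=k_1$; some $2m$ of its eigenvalues can be matched two-to-one with the points of $\xi$ at distance at most $1/n$; and every real linear combination of $A$ and $B$ has signature between $-3$ and $3$.
\end{enumerate}
\end{thm}

The two bounds correspond to each other, because doubling the points of $\xi$ repeats each of their distances four times. Double eigenvalues are the key to both proofs. The density of the spectrum is an integral over a congruence orbit. When the eigenvalues coincide in pairs with opposite signs, this integral becomes triangular. For (2) we perturb that situation. For (1) we bound the orbital integral by a negative moment of absolute determinants of \emph{larger} GOE matrices, and H\"older's inequality then reduces an arbitrary spectrum to doubled ones. The Gaussian integral representation of such negative moments is standard; see Fyodorov and Keating \cite{FK}.

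\subsection{Organization of the article}
Section \ref{sec:prelim} collects notation and a few Jacobians. Section \ref{sec:main} derives Theorems \ref{main} and \ref{ldp} and Corollary \ref{cor:betti} from Theorem \ref{gas}. The integrals needed for Theorem \ref{gas} are treated in Section \ref{sec:integrals}, and its proof is completed in Section \ref{sec:gas}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n$ is large and $N:=2n+2$. The letters $c,C$ denote positive constants whose values may change. They are absolute unless we say otherwise. We write
\[X\lesssim Y\quad\text{if}\quad X\le e^{Cn\log n}\,Y,\]
and $X\asymp Y$ if both $X\lesssim Y$ and $Y\lesssim X$.

A \emph{pencil} is a pair $Z=(Z^{(1)},Z^{(2)})$ of real matrices of the same format. Transposition and multiplication by matrices act on both components. We put $|Z|^2:=|Z^{(1)}|^2+|Z^{(2)}|^2$ and $Z[z]:=z_2Z^{(1)}-z_1Z^{(2)}$ for $z\in\C^2$. Lebesgue measure on symmetric matrices refers to the entries on and above the diagonal. The uniform probability measures on $\CP^1$ and $\RP^1$ are $\omega$ and $\omega_\R$. The height $h(z)$ above the equator is uniform on $[-1,1]$ under $\omega$, and $[z,\bar z]=|h(z)|$.

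\subsection{Products of Gamma functions}
For $p\le M$ let
\[V(M,p):=\prod_{i=0}^{p-1}\frac{\pi^{(M-i)/2}}{\Gamma(\frac{M-i}2)}.\]
Let $p=d_1+\dots+d_q$, and let $\varphi\ge0$ be a function on $\R^{p\times M}$ that is invariant under right multiplication by $O(M)$. Then
\begin{equation}\label{GS}
\int_{\R^{p\times M}}\varphi(X)\dd X=\frac{V(M,p)}{\prod_aV(d_a,d_a)}\int\varphi\big((L,0)\big)\prod_{a=1}^q|\det L_{aa}|^{M-d_1-\dots-d_a}\dd L,
\end{equation}
where $L$ runs over the block lower triangular $p\times p$ matrices with block sizes $d_a$. If all $d_a=1$, this follows from using polar coordinates in one row after the other. The general case follows by applying this special case to the left side and to each diagonal block on the right side.

Two constants will appear. For $0\le j\le n$ they are
\[
a_n:=\pi^{-n^2/2}\,\frac{V(n,n)}{V(N,n)},\qquad b_n(j):=\pi^{j^2-jN}\,V(N,2j)\,\Gamma(n+1-j)^j.
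\]
\begin{lemma}\label{stirling}
Let $\beta(t):=(1-t)\log(1-t)+2t-t^2/2$. Up to errors $O(n\log n)$ we have
\[
\log b_n(j)=-jn\log n+n^2\beta(j/n),\qquad \log(\pi^{n^2}a_n)=\tfrac12n^2\log n+n^2\big(\tfrac18-\beta(\tfrac12)\big).
\]
\end{lemma}
\begin{proof}
Put $\gamma_M:=\prod_{i=1}^M\Gamma(i/2)$. Collecting the powers of $\pi$ gives $\pi^{n^2}a_n\asymp\gamma_{2n}/\gamma_n^2$ and $b_n(j)\asymp\Gamma(n+1-j)^j\gamma_{2n-2j}/\gamma_{2n}$. By Stirling's formula, $\log\gamma_M=\frac{M^2}4(\log\frac M2-\frac32)+O(n\log n)$ for $M\le N$. Substituting this gives both claims, since $\beta(\frac12)=\frac78-\frac12\log2$.
\end{proof}

\subsection{Block diagonal pencils}
A \emph{block} is a nonzero vector $v\in\K^2$ together with the choice of $\K\in\{\R,\C\}$. Its size is $d:=\dim_\R\K$. For $\lambda\in\K$ let $\sigma(\lambda)$ be the symmetric $d\times d$ matrix of the quadratic form $x\mapsto\re(\lambda x^2)$ on $\K=\R^d$, and put
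\[Z(v):=(\sigma(v_1),\sigma(v_2)).\]
The \emph{root vectors} of the block are $v$ if $\K=\R$, and $v,\bar v$ if $\K=\C$. We write $v\wedge w:=v_1w_2-v_2w_1$.

We have $\sigma(\lambda)=\sigma(1)\mathsf m(\lambda)$, where $\sigma(1)$ is orthogonal and $\mathsf m(\lambda)$ is the matrix of multiplication by $\lambda$. For $\K=\C$ the matrix $\mathsf m(\lambda)$ has the orthogonal eigenvectors $(1,-i)^T$ and $(1,i)^T$, with eigenvalues $\lambda$ and $\bar\lambda$. Therefore:
\begin{equation}\label{singular}
\text{the singular values of $Z(v)[z]$ are the numbers $|z\wedge v'|$, where $v'$ is a root vector of $v$.}
\end{equation}

For a list $\bv=(v^1,\dots,v^q)$ of blocks with fields $\K_a$ and sizes $d_a$ we put $Z_a:=Z(v^a)$ and $\Lambda(\bv):=\bigoplus_aZ_a$. Let $r(v,w)$ be the product of $|v'\wedge w'|$ over all root vectors $v'$ of $v$ and $w'$ of~$w$. Let $y_a:=1$ for a real block and $y_a:=|v^a\wedge\bar v^a|$ for a complex block, and define
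\[\Delta'(\bv):=\prod_{a<b}r(v^a,v^b),\qquad\Delta(\bv):=\Delta'(\bv)\prod_ay_a.\]
If all $v^a$ have norm one and $\zeta$ is the spectrum of $\Lambda(\bv)$, then $\Delta(\bv)=\Delta(\zeta)$.

\begin{lemma}\label{jac}
\begin{enumerate}
\item[(1)] Let $v,w$ be blocks of sizes $d,d'$, and let $g\in GL_d(\R)$ and $g'\in GL_{d'}(\R)$. The map $(x,x')\mapsto g^TZ(v)x+x'Z(w)g'$ on $(\R^{d\times d'})^2$ has absolute determinant $|\det g|^{d'}|\det g'|^{d}\,r(v,w)$.
\item[(2)] Let $\bv$ have total size $j$, let $\Lambda=\Lambda(\bv)$, and let $\tilde v^a\in\K_a^2$ satisfy $|v^a\wedge\tilde v^a|=1$. The linear map
\[T(\Xi,s):=\Lambda\Xi+\Xi^T\Lambda+\bigoplus_aZ(s_a\tilde v^a)\]
from $\R^{j\times j}\times\prod_a\K_a$ to the symmetric pencils of size $j$ is a direct sum of maps on spaces of dimension at most $8$. Their absolute determinants are $r(v^a,v^b)$ for $a<b$, and constant multiples of the $y_a$. In particular, $|\det T|=e^{O(j)}\Delta(\bv)$.
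\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map equals $g^T\big(Z(v)\,xg'^{-1}+g^{-T}x'\,Z(w)\big)g'$, which reduces the claim to the case that $g$ and $g'$ are identity matrices. Remove the orthogonal factors $\sigma(1)$ and diagonalize the matrices $\mathsf m(\cdot)$ over $\C$. The map then splits into $2\times2$ blocks with determinants $v'\wedge w'$.

(2) For $a<b$ the $(a,b)$ block of $T$ is $Z_a\Xi_{ab}+\Xi_{ba}^TZ_b$, and (1) applies. A real diagonal block is $2\Xi_{aa}v^a+s_a\tilde v^a$, which has absolute determinant $2$. For a complex block $v$ write a real $2\times2$ matrix $\Xi$ as $x\mapsto\lambda x+\lambda'\bar x$. Then
\begin{equation}\label{diagblock}
Z(v)\Xi+\Xi^TZ(v)=Z(2\lambda v)+\big(2\re(v_1\lambda')I,\;2\re(v_2\lambda')I\big).
\end{equation}
The first term has trace zero. The map $(\lambda,s)\mapsto2\lambda v+s\tilde v$ has constant absolute determinant, and that of $\lambda'\mapsto(2\re(v_1\lambda'),2\re(v_2\lambda'))$ is $2|v\wedge\bar v|$.
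\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{ldp}}\label{sec:main}
In this section we assume Theorem \ref{gas}. Following \cite{F}, we consider the probability measure
\[\mu_\alpha:=\alpha\,\omega_\R+\mathbf 1_{\{|h|>\alpha\}}\,\omega .\]
We need three lemmata, whose proofs are postponed to Section \ref{sec:lemmata}.

\begin{lemma}\label{equilibrium}
We have $\cE(\mu_\alpha,\mu_\alpha)=\frac12+4\Phi(\alpha)$. Every probability measure $\mu$ with $\mu(\RP^1)=\alpha$ satisfies $\cE(\mu,\mu_\alpha)\ge\cE(\mu_\alpha,\mu_\alpha)$.
\end{lemma}

\begin{lemma}\label{fekete}
If a configuration $\zeta$ of size $n$ has exactly $\alpha n$ real points, then
\[\log\Delta(\zeta)\le-\tfrac12n^2\,\cE(\mu_\alpha,\mu_\alpha)+Cn\log n.\]
\end{lemma}

\begin{lemma}\label{sample}
Let $\mu=\alpha\omega_\R+(1-\alpha)\mu'$, where $\mu'$ is a conjugation invariant probability measure with $(1-\alpha)\mu'\le C_0\,\omega$ and $\mu'(|h|\le r)\le C_0r$ for all $r$. Choose independently $k_1\le\alpha n/2$ points from $\omega_\R$ and $l_1\le(1-\alpha)n/4$ points from $\mu'$. Let $\xi$ consist of these points and the conjugates of the last $l_1$. Then, with constants depending only on $C_0$,
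\[\E\big[-2\log\Delta(\xi)\big]\le\tfrac14n^2\,\cE(\mu,\mu)+O(n),\qquad\E\,\kappa(\xi)=O(\sqrt n).\]
\end{lemma}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor:betti}}
All the probabilities in Theorem \ref{main} are positive, so we may assume that $n$ is large. Put $\alpha=k/n$. By Theorem \ref{gas} (1) and Lemmata \ref{equilibrium} and \ref{fekete},
\[
\log\Prob(\cR_n=k)\le\frac{n^2}8-\frac{n^2}4\Big(\frac12+4\Phi(\alpha)\Big)+O(n\log n)=-n^2\Phi(\alpha)+O(n\log n).
\]
For the lower bound apply Lemma \ref{sample} with $\mu=\mu_\alpha$, $k_1=\lfloor k/2\rfloor$ and $l_1=\lfloor(n-k)/4\rfloor$. Its hypotheses hold with $C_0=1$ (for $\alpha=1$ take $\mu'=\omega$), and $m=k_1+2l_1$ satisfies $0\le n-2m\le3$. Hence some configuration $\xi$ with $k_1$ real points has
\[2\log\Delta(\xi)-Cn\kappa(\xi)\ge-\tfrac14n^2\big(\tfrac12+4\Phi(\alpha)\big)-O(n^{3/2}).\]
Since $\cR_n\equiv n\pmod2$, Theorem \ref{gas} (2) gives
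\begin{equation}\label{balanced}
\log\Prob\big(\cR_n=k,\text{ and all signatures lie in }[-3,3]\big)\ge-n^2\Phi(\alpha)-O(n^{3/2}).
\end{equation}
This proves Theorem \ref{main}.

Let $\iota$ be the largest number of positive eigenvalues of a real linear combination of $A$ and $B$. By \cite[Proposition 5]{L}, almost surely $b(\cQ)=3n-4\iota+\cR_n+O(1)$, with an absolute constant. Almost surely $\iota\ge n/2$, so $b(\cQ)\le n+\cR_n+O(1)$. On the event in \eqref{balanced} we have $\iota\le(n+3)/2$, so $b(\cQ)\ge n+k-O(1)$. As $\Phi$ is increasing and Lipschitz, Corollary \ref{cor:betti} follows.\qed

\subsection{Proof of Theorem \ref{ldp}}
We use the usual truncation and smoothing, as in \cite{BZ}. Let $\cE^M:=\min(\cE,M)$, which is a continuous kernel. If $\mu$ is the empirical measure of $\zeta$, then $-2\log\Delta(\zeta)\ge n^2\cE^M(\mu,\mu)-nM$. So by Theorem \ref{gas} (1) the probability of a closed set $\mathcal F$ is at most
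\[\exp\Big(n^2\Big(\tfrac18-\tfrac14\inf_{\mu\in\mathcal F}\cE^M(\mu,\mu)+o(1)\Big)\Big).\]
Since $\mathcal F$ is compact, the infimum increases to $\inf_{\mathcal F}\cE(\mu,\mu)$ as $M\to\infty$. This is the upper bound. It also shows that $I$ is lower semicontinuous.

Let $\mathcal O$ be open and $\mu\in\mathcal O$. Averaging $\mu$ over all rotations by an angle at most $\varepsilon$ gives a conjugation invariant measure with bounded density, which lies in $\mathcal O$ for small $\varepsilon$. This does not increase $\cE(\mu,\mu)$, because the energy is rotation invariant and convex (see the proof of Lemma~\ref{fekete}). So we may assume that $\mu$ has a bounded density. Take $\xi$ from Lemma \ref{sample} with $\alpha=0$ and $l_1=\lfloor n/4\rfloor$. Its empirical measure tends to $\mu$ in probability. The random variable $-2\log\Delta(\xi)+Cn\kappa(\xi)$ is nonnegative, with mean at most $\frac14n^2\cE(\mu,\mu)+o(n^2)$. Hence there are deterministic configurations whose empirical measures tend to $\mu$ and for which this quantity is at most $\frac14n^2\cE(\mu,\mu)+o(n^2)$. By Theorem \ref{gas} (2) the probability of $\mathcal O$ is at least $e^{-n^2I(\mu)-o(n^2)}$.\qed

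\subsection{Proofs of the lemmata}\label{sec:lemmata}
The measures $\mu_\alpha$, and the measures $\mu$ of Lemma \ref{sample}, give mass $O(r)$ to every chordal ball of radius $r$. Thus for every decreasing $\psi\ge0$ and every $z$ they satisfy
\begin{equation}\label{regular}
\int\psi([z,w])\dd\mu(w)=O\Big(\int_0^\infty\psi(r)\dd r\Big).
\end{equation}

\subsubsection{Proof of Lemma \ref{equilibrium}}
Under $\omega$ the variable $[z,\cdot\,]^2$ is uniform on $[0,1]$, so the potential of $\omega$ is the constant $\frac12$. Let $\tau:=\mu_\alpha-\omega$. Its mass below height $h\neq0$ is $f(h)=\frac12\operatorname{sgn}(h)(\alpha-|h|)_+$.

By Jensen's formula, the mean of $\cE$ over two circles of latitude at heights $h\ge h'$ equals $-\frac12\log\frac{1+h}2-\frac12\log\frac{1-h'}2$. Hence the potential $u(h)$ of $\tau$ satisfies $u'(h)=-f(h)/(1-h^2)$. Integration by parts gives
\[\cE(\mu_\alpha,\mu_\alpha)-\frac12=\cE(\tau,\tau)=\int_{-1}^1\frac{f(h)^2}{1-h^2}\dd h=4\Phi(\alpha).\]
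The function $u$ is even, and it takes its minimal value $u(1)$ on all of $\{|h|\ge\alpha\}$. Therefore $\int u\dd\mu\ge\alpha u(0)+(1-\alpha)u(1)=\int u\dd\mu_\alpha$.\qed

\subsubsection{Proof of Lemma \ref{fekete}}
Let $\cE_n(z,w):=-\frac12\log([z,w]^2+n^{-2})$. In terms of the inner product of $\R^3$ we have $[z,w]^2=(1-\langle z,w\rangle)/2$. So $\cE_n$ is a constant plus a power series in $\langle z,w\rangle$ with positive coefficients, and $\cE_n(\tau,\tau)\ge0$ for signed measures $\tau$ of mass zero. In particular $\cE(\mu,\mu)=\sup_n\cE_n(\mu,\mu)$ is convex on probability measures.

The difference $\cE-\cE_n=\frac12\log(1+(n[z,w])^{-2})$ is nonnegative. By \eqref{regular} its integral against $\mu_\alpha$ is $O(1/n)$, uniformly in $z$ and $\alpha$. For the empirical measure $\mu$ of $\zeta$, Lemma \ref{equilibrium} now gives
\[\cE_n(\mu,\mu)\ge2\cE_n(\mu,\mu_\alpha)-\cE_n(\mu_\alpha,\mu_\alpha)\ge\cE(\mu_\alpha,\mu_\alpha)-O(1/n).\]
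It remains to note that $n^2\cE_n(\mu,\mu)\le-2\log\Delta(\zeta)+n\log n$.\qed

\subsubsection{Proof of Lemma \ref{sample}}
We have $-2\log\Delta(\xi)=\sum_{i\ne j}\cE(\xi_i,\xi_j)$, and $\cE\ge0$. The mean counting measure of $\xi$ is at most $\frac n2\mu$. So the independent pairs contribute at most $\frac14n^2\cE(\mu,\mu)$ to the mean. Each conjugate pair contributes $-2\int\log|h|\dd\mu'=O(1)$.

Next, fix $i$, condition on $\xi_i$, and put $\psi(w):=(1+n^{-1}[\xi_i,w]^{-2})^{1/4}$. By \eqref{regular} we have $\int(\psi-1)\dd\mu=O(n^{-1/2})$. For real points we use $\psi^{1/2}\le\psi$, and for conjugate pairs we use $(\psi(w)\psi(\bar w))^{1/2}\le\frac12(\psi(w)+\psi(\bar w))$. It follows that the product of $\psi(\xi_j)^{1/2}$ over the points independent of $\xi_i$ has conditional mean at most
\[\exp\Big(\frac n2\int(\psi-1)\dd\mu\Big)=e^{O(\sqrt n)}.\]
If $\xi_i$ is not real, the remaining factor $\psi(\bar\xi_i)^{1/2}\le2|h(\xi_i)|^{-1/4}$ has bounded mean. Summing over $i$ gives $\E\,e^{\kappa(\xi)/8}\le e^{O(\sqrt n)}$, and Jensen's inequality concludes the proof.\qed

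\section{Computation of integrals}\label{sec:integrals}
We first express the law of the eigenvalues by an orbital integral. For a list $\bv$ of total size $n$ put
\[\cI(\bv):=\int_{\R^{n\times N}}\exp\big(-\tfrac12|X^T\Lambda(\bv)X|^2\big)\dd X.\]

\begin{prop}\label{density}
Let $n=k+2l$. Let $\mathrm d\bv$ be the uniform probability measure on the lists of $k$ real and $l$ complex blocks of norm one. For every measurable function $\varphi\ge0$ of symmetric pencils that is invariant under congruence,
\[\E\big[\varphi(A,B)\,\mathbf 1_{\{\cR_n=k\}}\big]\asymp a_n\int\varphi(\Lambda(\bv))\,\Delta(\bv)\,\cI(\bv)\dd\bv.\]
\end{prop}
\begin{proof}
Almost surely the eigenvalues are distinct. Then the eigenvectors are orthogonal for both bilinear forms. So the pair of quadratic forms can be written as $\sum_a\re(v^a\ell_a^2)$, with unit vectors $v^a\in\K_a^2$ and linear forms $\ell_a:\R^n\to\K_a$. In other words, $(A,B)=X^T\Lambda(\bv)X$ with $X\in GL_n(\R)$.

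The phase of a complex $v^a$ can be absorbed in $\ell_a$. We fix it by a section of $S^3\to\CP^1$ that is smooth outside a point. Then the representation is unique up to the order of the blocks, the signs of the $\ell_a$, and conjugation of complex blocks. So the map $(X,\bv)\mapsto X^T\Lambda(\bv)X$ has multiplicity $2^nk!\,l!$ almost everywhere over $\{\cR_n=k\}$.

Write a variation of $X$ as $\Xi X$. Write a variation of $v^a$ as $s_a\tilde v^a$ plus a multiple of $v^a$, where $\tilde v^a$ is a unit vector orthogonal to $v^a$. By \eqref{diagblock} the multiple of $v^a$ can be absorbed in $\Xi_{aa}$. The variation of the pencil is then $X^TT(\Xi,s)X$. Congruence by $X$ has absolute determinant $|\det X|^{2n+2}$ on symmetric pencils, and $\Xi\mapsto\Xi X$ has absolute determinant $|\det X|^n$. By Lemma \ref{jac} (2) the Jacobian is $e^{O(n)}|\det X|^{n+2}\Delta(\bv)$.

The density of $Z=(A,B)$ is $2^{-n}\pi^{-n(n+1)/2}e^{-|Z|^2/2}$. Finally, \eqref{GS} with a single block gives
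\[\int_{\R^{n\times n}}e^{-|X^T\Lambda(\bv)X|^2/2}\,|\det X|^{n+2}\dd X=\frac{V(n,n)}{V(N,n)}\,\cI(\bv).\qedhere\]
\end{proof}

The next coordinates are adapted to double eigenvalues. They take over the role that the Schur decomposition has in \cite{E,FM}.

\begin{lemma}\label{triangular}
Let $\bv$ have total size $j\le n$ and $\Delta(\bv)\ne0$, and let $\Lambda=\Lambda(\bv)$. Let $G$ be block lower triangular and $H$ block upper triangular, both of size $j$, with invertible diagonal blocks $G_a,H_a$. Put
\[U:=G^T\Lambda H.\]
This pencil is block upper triangular, with $U_{aa}=G_a^TZ_aH_a$. For fixed $G_a,H_a$ the off-diagonal blocks of $G$ and $H$ correspond bijectively to $(U_{ab})_{a<b}$. Moreover, let $\varphi(P,Q)\ge0$ be a function of $P,Q\in\R^{j\times N}$ that is invariant under simultaneous right multiplication by $O(N)$. Then $\int\varphi\dd P\dd Q$ equals
\[
e^{O(j)}\,\frac{V(N,2j)}{\Delta'(\bv)}\int\varphi\big((G,0,0),(F,H,0)\big)\prod_a|\det G_a|^{N-j}|\det H_a|^{N-2j}\dd G_a\dd H_a\prod_{a<b}\mathrm dU_{ab}\dd F,
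\]
where $F$ runs over $\R^{j\times j}$.
\end{lemma}
\begin{proof}
Put $j_a:=d_1+\dots+d_a$. Apply \eqref{GS} to the row blocks in the order $P_1,\dots,P_q,Q_q,\dots,Q_1$, and reverse the order of the second group of $q$ column blocks. This gives the stated shape of $P$ and $Q$, with the weight $\prod_a|\det G_a|^{N-j_a}|\det H_a|^{N-2j+j_{a-1}}$. For $a<b$ we have
\[U_{ab}=G_a^TZ_aH_{ab}+G_{ba}^TZ_bH_b+\sum_{a<i<b}G_{ia}^TZ_iH_{ib}.\]
The sum only involves blocks closer to the diagonal. By Lemma \ref{jac} (1) and induction on $b-a$, the change of variables is a bijection with Jacobian $\Delta'(\bv)\prod_a|\det G_a|^{j-j_a}|\det H_a|^{j_{a-1}}$.
\end{proof}

From now on $\delta:=1/N$. The diagonal blocks lead to two integrals of bounded dimension.

\begin{lemma}\label{small}
Let $v$ be a block of size $d$ and norm one, let $Z=Z(v)$, and let $y>0$ be its number $y_a$. In the following integrals $f,g,g'$ are real $d\times d$ matrices.
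\begin{enumerate}
\item[(1)] For invertible $g$ and every symmetric pencil $Y$ of size $d$,
\[\int\exp\big(-\tfrac12|g^TZf+f^TZg+Y|^2\big)\dd f\le\frac C{y\,|\det g|^d}.\]
\item[(2)] For $2\le\nu\le N$,
\[\iint|\det g\,\det g'|^\nu\,e^{-|g^TZg'|^2}\,(|g|^2+|g'|^2)^{-\delta}\dd g\dd g'\le\frac{n^C\,\Gamma(\nu/2)^d}y.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $d=1$ is a one-dimensional Gaussian integral. Let $d=2$ and, without loss of generality, $|v_1|^2\ge\frac12$. Substitute $f=\Xi g$, so that $\mathrm df=|\det g|^2\dd\Xi$. By \eqref{diagblock} the two components of $g^TZf+f^TZg$ are $g^T(\sigma(2\lambda v_i)+c_iI)g$, and $\mathrm d\Xi=Cy^{-1}\dd\lambda\dd c_1\dd c_2$. We integrate the second component over $c_2$, which gives at most $C/|g^Tg|\le C/|\det g|$. The first component is a bijective linear function of $(\lambda,c_1)$ with absolute determinant at least $c|\det g|^3$. Together this gives $Cy^{-1}|\det g|^{2-1-3}$.

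(2) For $d=1$ put $|g|=\sqrt xe^\tau$ and $|g'|=\sqrt xe^{-\tau}$. The integral is at most
\[4\int_\R e^{-2\delta|\tau|}\dd\tau\int_0^\infty x^{\nu-\delta}e^{-x^2}\dd x\le n^C\,\Gamma(\nu/2).\]
For $d=2$ write $g=x^{1/4}e^{\tau/2}g_0$ and $g'=x^{1/4}e^{-\tau/2}g_0'$, with $|\det g_0|=|\det g_0'|=1$. Then $\mathrm dg\dd g'=Cx\dd x\dd\tau\dd g_0\dd g_0'$, where $\mathrm dg_0$ is a Haar measure, and $|g|^2+|g'|^2\ge\sqrt xe^{|\tau|}$. With $p:=\nu+2-\delta/2$, integration over $x$ and $\tau$ bounds the integral by
\[\frac C\delta\,\Gamma(p)\iint\tr(g_0^TSg_0)^{-p}\dd g_0\dd g_0',\qquad S:=\sum_{i=1,2}\sigma(v_i)\,g_0'g_0'^T\sigma(v_i).\]
In the parameter $t\geq0$ defined by $|g_0|^2=2\cosh t$, Haar measure is a multiple of $\sinh t\dd t$. By its invariance, the integral over $g_0$ is at most $C2^{-p}(\det S)^{-p/2}$.

Now write $g_0'g_0'^T=\cosh t\cdot I+\sigma(\lambda)$ with $|\lambda|=\sinh t$. Then $S=\cosh t\cdot I+\sigma((v_1^2+v_2^2)\bar\lambda)$. Since $|v_1^2+v_2^2|^2=1-y^2$, we get $\det S=1+y^2\sinh^2t$. The claim follows from
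\[\int_0^\infty(1+y^2\sinh^2t)^{-p/2}\sinh t\dd t\le\int_0^\infty\frac{\mathrm du}{1+y^2u^2}=\frac\pi{2y}\]
and from $2^{-p}\Gamma(p)\le n^C\Gamma(\nu/2)^2$, which is a consequence of the duplication formula.
\end{proof}

Let $(A',B')$ be a Gaussian symmetric pencil of size $N$. For a block $v^a$ consider the real symmetric matrix of size $d_aN$
\[S_a:=\sigma(v^a_1)\otimes A'+\sigma(v^a_2)\otimes B'.\]
Its absolute determinant is $|\det(v_1^aA'+v_2^aB')|^{d_a}$. We regard the row blocks $X_a$ of a matrix $X$ with $N$ columns as vectors in $\R^{d_aN}$. The characteristic function of the GOE is $\E\,e^{i\tr(A'Y)}=e^{-|Y|^2/2}$ for symmetric $Y$. With $\Lambda=\Lambda(\bv)$ this gives
\begin{equation}\label{fourier}
\E\,e^{i\sum_a\langle X_a,S_aX_a\rangle}=e^{-|X^T\Lambda X|^2/2},\qquad
\E\,e^{2i\sum_a\langle P_a,S_aQ_a\rangle}=e^{-|P^T\Lambda Q+Q^T\Lambda P|^2/2}.
\end{equation}

\begin{prop}[Negative moments of absolute determinants]\label{negative}
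Let $\bv$ be a list of blocks of norm one, of total size $j\le n$ and with $\Delta(\bv)\ne0$. Then
\[\E\prod_a|\det S_a|^{-(1-\delta)}\lesssim b_n(j)\,\Delta(\bv)^{-2}.\]
\end{prop}
\begin{proof}
For an invertible symmetric matrix $S$ of size $M\in\{N,2N\}$ put
\[\Psi(S):=\delta\int_0^\infty\varepsilon^{\delta-1}\det(S^2+\varepsilon^2I)^{-1/2}\dd\varepsilon.\]
Let $s$ be the smallest singular value of $S$, and let $\|S\|$ be the largest. For $\varepsilon\le s/\sqrt M$ we have $\det(S^2+\varepsilon^2I)\le e\det S^2$. Hence $\Psi(S)\ge cs^\delta/|\det S|$. Together with $|\det S|\le s\|S\|^{M-1}$ this yields
\[|\det S|^{-(1-\delta)}\le C(1+\|S\|^2)\,\Psi(S).\]
We have $\|S_a\|\le\rho:=|(A',B')|$, and $\rho$ is independent of $(A',B')/\rho$. The function $\Psi$ is homogeneous of negative degree. A decreasing and an increasing function of $\rho$ are negatively correlated, and $\E(1+\rho^2)^n\le(Cn^2)^n$. Therefore
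\[\E\prod_a|\det S_a|^{-(1-\delta)}\lesssim\E\prod_a\Psi(S_a).\]

Next we use
\[\det(S^2+\varepsilon^2I)^{-1/2}=\pi^{-M}\iint_{\R^M\times\R^M}e^{2i\langle x,Sx'\rangle-\varepsilon(|x|^2+|x'|^2)}\dd x\dd x'.\]
For fixed $\varepsilon_a>0$ we take the expectation by Fubini's theorem and \eqref{fourier}. The resulting integrand is positive, so we may then integrate over the $\varepsilon_a$. Since $\Gamma(1+\delta)\le1$, we get
\[
\E\prod_a\Psi(S_a)\le\pi^{-jN}\iint e^{-|P^T\Lambda Q+Q^T\Lambda P|^2/2}\prod_a(|P_a|^2+|Q_a|^2)^{-\delta}\dd P\dd Q.
\]
We pass to the coordinates of Lemma \ref{triangular}. There $|P_a|^2+|Q_a|^2\ge|G_a|^2+|H_a|^2$, and
\[\tfrac12|P^T\Lambda Q+Q^T\Lambda P|^2=\tfrac12|Y|^2+|U|^2,\qquad Y:=G^T\Lambda F+F^T\Lambda G.\]
Put $D:=\sum_{a<b}d_ad_b=j^2/2+O(j)$. The integrals over the $U_{ab}$ with $a<b$ give $\pi^D$. For $a\le b$ we have
\[Y_{ab}=G_a^TZ_aF_{ab}+F_{ba}^TZ_bG_b+(\text{terms involving only $F_{a'b'}$ with $a'+b'>a+b$}).\]
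So we can integrate out the blocks of $F$ in increasing order of $a+b$. We use Lemma \ref{jac} (1) for $a<b$ and Lemma \ref{small} (1) for $a=b$. The result is
\[\int e^{-|Y|^2/2}\dd F\le C^j\,\pi^D\,\Delta(\bv)^{-1}\prod_a|\det G_a|^{-j}.\]
Now $|\det G_a|$ and $|\det H_a|$ both carry the exponent $\nu=N-2j\ge2$, and Lemma \ref{small} (2) applies to each $a$. Altogether,
\[\E\prod_a\Psi(S_a)\lesssim\pi^{j^2-jN}\,V(N,2j)\,\frac{\Gamma(\nu/2)^j}{\Delta'(\bv)\,\Delta(\bv)\prod_ay_a}=\frac{b_n(j)}{\Delta(\bv)^2}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{gas}}\label{sec:gas}

\subsection{The upper bound}
Let $\bv$ be a list of blocks of norm one, of total size $n$ and with $\Delta(\bv)\ne0$. Insert a factor $e^{-\varepsilon|X|^2}$ into $\cI(\bv)$ and apply the first identity in \eqref{fourier}. For symmetric $S$ of size $M$ we have
\[\Big|\int_{\R^M}e^{i\langle x,Sx\rangle-\varepsilon|x|^2}\dd x\Big|=\pi^{M/2}\det(S^2+\varepsilon^2I)^{-1/4}\le\pi^{M/2}|\det S|^{-1/2}.\]
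Letting $\varepsilon\to0$, monotone convergence gives
\begin{equation}\label{dual}
\cI(\bv)\le\pi^{nN/2}\;\E\prod_a|\det S_a|^{-1/2}.
\end{equation}

Put $\theta:=\frac1{2(1-\delta)}=\frac12(1+\frac1{2n+1})$. Let $J$ be a random set of blocks which contains each block independently with probability $\theta$. Denote its law by $p_J$, the corresponding list by $\bv_J$, and the total size of this list by $j_J$. Then
\[\prod_a|\det S_a|^{-1/2}=\prod_J\Big(\prod_{a\in J}|\det S_a|^{-(1-\delta)}\Big)^{p_J}.\]
By H\"older's inequality and Proposition \ref{negative},
\begin{equation}\label{holder}
\E\prod_a|\det S_a|^{-1/2}\lesssim\exp\sum_Jp_J\big(\log b_n(j_J)-2\log\Delta(\bv_J)\big).
\end{equation}

The variable $j_J/n$ has mean $\frac12+O(1/n)$ and variance $O(1/n)$. The function $\beta$ of Lemma~\ref{stirling} differs from its tangent at $\frac12$ by $O((t-\frac12)^2)$ on all of $[0,1]$. Hence
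\[\sum_Jp_J\log b_n(j_J)=-\tfrac12n^2\log n+n^2\beta(\tfrac12)+O(n\log n).\]
Two different blocks both lie in $J$ with probability $\theta^2$, so
\[\sum_Jp_J\log\Delta(\bv_J)=\theta^2\log\Delta(\bv)+\theta(1-\theta)\sum_a\log y_a.\]
We have $\Delta(\bv)\le1$ and $y_a\le1$. Moreover, $1-2\theta^2\ge\frac12-\frac1{2n}$ and $2\theta(1-\theta)\le\frac12$. Combining \eqref{dual}, \eqref{holder} and Lemma \ref{stirling}, we obtain the pointwise bound
\[
a_n\,\Delta(\bv)\,\cI(\bv)\lesssim e^{n^2/8}\,\Delta(\bv)^{\frac12-\frac1{2n}}\prod_ay_a^{-1/2}.
\]
Under $\mathrm d\bv$ the numbers $y_a$ of the complex blocks are independent and uniform on $[0,1]$. So the last product has integral at most $2^n$. Proposition \ref{density}, summed over $k$, proves Theorem \ref{gas} (1).\qed

\subsection{The lower bound}
Write $\kappa=\kappa(\xi)\ge\log n$ and $\eta:=e^{-2\kappa}\le n^{-2}$. By the definition of $\kappa$,
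\begin{equation}\label{separation}
[\xi_i,\xi_j]\ge e^{-\kappa/2}\ge n^{3/2}\eta\qquad(i\ne j).
\end{equation}
Thus moving the points by $O(\eta)$ changes each distance by a factor $1+O(n^{-3/2})$, and it changes $\Delta(\xi)$ by a factor $e^{O(\sqrt n)}$.

\medskip\noindent\emph{Step 1: a family of nearly double spectra.}
Represent $\xi$ by blocks $u^a\in\K_a^2$ of norm one, and let $\tilde u^a\in\K_a^2$ be a unit vector orthogonal to $u^a$. For $s_a,t_a\in\K_a$ with $|s_a|,|t_a|\le\eta$ put
\[v^a:=u^a+t_a\tilde u^a,\qquad w^{a,\pm}:=\pm v^a+s_a\tilde u^a.\]
We consider the lists formed by the normalized vectors $w^{a,\pm}$ and by extra blocks: a real one if $n$ is odd, and a complex one if $n-2m\ge2$. We require the extra eigenvalues to be at distance at least $c/n$ from $\xi$ and from each other. For small $c$ this excludes at most half of their positions.

These pencils have the three properties claimed in the theorem. The first two are clear from \eqref{separation}. For the third, take a linear combination with coefficient vector $z\in S^1$. Complex blocks have signature zero. Two real blocks $w^{a,\pm}$ contribute opposite signs unless $|\langle z,u^a\rangle|\le2\eta$, and by \eqref{separation} this happens for at most one $a$. The extra blocks contribute at most one.

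Let $\mathsf p$ be the probability that we want to bound. We restrict the integral in Proposition \ref{density} to this family and use the following facts.
\begin{itemize}
\item The numbers $t_a\pm s_a$ are affine coordinates of the points $[w^{a,\pm}]$. So the measure on these blocks is at least $e^{-O(n)}\dd t\dd s$.
\item The factor $\Delta$ of the whole list is $\gtrsim\Delta(\xi)^4\prod_a|s_a|^{d_a}$.
\item We have $|w^{a,\pm}|\ge1$, and $\cI$ is homogeneous of negative degree in each block. So omitting the normalization does not increase $\cI$.
\item We restrict the rows of $X$ that belong to extra blocks to the unit ball, which has volume $\gtrsim1$. These rows change $X^T\Lambda X$ by a pencil of norm at most $1$.
\end{itemize}
Write the rows that belong to $w^{a,\pm}$ as $(P_a\pm Q_a)/\sqrt2$. From now on let $\bv=(v^a)_a$, $\Lambda=\Lambda(\bv)$ and $\Lambda_s:=\bigoplus_aZ(s_a\tilde u^a)$, all of size $m$. We obtain
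\begin{equation}\label{low1}
\mathsf p\gtrsim a_n\,\Delta(\xi)^4\int\prod_a|s_a|^{d_a}\,e^{-(|Y|+1)^2/2}\dd P\dd Q\dd s\dd t,
\end{equation}
where $Y:=P^T\Lambda Q+Q^T\Lambda P+P^T\Lambda_sP+Q^T\Lambda_sQ$.

\medskip\noindent\emph{Step 2: Gaussian coordinates.}
Fix $t$ and apply Lemma \ref{triangular} with $j=m$. Omitting zero rows and columns, we have
\[
Y=\begin{pmatrix}W&U\\U^T&0\end{pmatrix}+Q^T\Lambda_sQ,\qquad Q=(F,H),\qquad W:=G^T\,T(FG^{-1},s)\,G,
\]
where $T$ is the map of Lemma \ref{jac} (2) with $\tilde v^a=\tilde u^a$. For fixed $G$ the map $(F,s)\mapsto W$ is a linear bijection onto the symmetric pencils of size $m$, and
\[\mathrm dF\dd s=|\det G|^{-m-2}\,|\det T|^{-1}\dd W.\]
Here $|\det T|\asymp\Delta(\xi)$. By \eqref{separation} we also have $\Delta'(\bv)\le e^{Cn\kappa}\Delta(\xi)$.

With $\nu:=N-2m$, the diagonal blocks now carry the weight $|\det G_a\det H_a|^\nu|\det G_a|^{-2}$. Let $L\ge1$ be a parameter, to be chosen below, and restrict these blocks by
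\begin{equation}\label{window}
|L^{-1}G_a-I|\le1/n,\qquad|L(\nu/2)^{-1/2}H_a-I|\le1/n.
\end{equation}
For each $a$ this set has volume at least $n^{-C}$. On it $|U_{aa}|^2=d_a\nu/2+O(1)$, and therefore
\[|\det G_a\det H_a|^\nu\,|\det G_a|^{-2}\,e^{-|U_{aa}|^2}\ge n^{-C}L^{-4}\,\Gamma(\nu/2)^{d_a}.\]
The remaining variables are $W$ and $(U_{ab})_{a<b}$. Let $\Prob'$ be the Gaussian probability measure proportional to $\exp(-\frac12|W|^2-\sum_{a<b}|U_{ab}|^2)$. The total mass of this weight is $\asymp\pi^{m^2}$.

In Step 3 we find $L=e^{O(\kappa)}$ such that, for all $t$ and all diagonal blocks satisfying \eqref{window}, the event
\begin{equation}\label{good}
|W|+|U|\le Cn,\qquad|Q^T\Lambda_sQ|\le1,\qquad e^{-C\kappa}\le|s_a|\le\eta\quad\text{for all }a
\end{equation}
has $\Prob'$-probability at least $\frac12$. On this event $s$ lies in the range of integration, and $\frac12(|Y|+1)^2\le\frac12|W|^2+|U|^2+Cn$. The range of $t$ has volume $e^{-O(n\kappa)}$. So \eqref{low1} gives
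\[
\mathsf p\ge e^{-Cn\kappa}\,a_n\,\pi^{m^2}\,V(N,2m)\,\Gamma(\nu/2)^m\,\Delta(\xi)^2=e^{-Cn\kappa}\,a_n\,\pi^{mN}\,b_n(m)\,\Delta(\xi)^2.
\]
Since $m=n/2+O(1)$, Lemma \ref{stirling} shows $a_n\pi^{mN}b_n(m)\asymp e^{n^2/8}$. This is the claimed bound.

\medskip\noindent\emph{Step 3: the event \eqref{good}.}
All constants in this step are independent of $L$. We first show that
\begin{equation}\label{inverse}
\E'|H^{-1}|^2\le L^2e^{C\kappa},\qquad\E'|G^{-1}|^2\le L^{-2}e^{C\kappa}.
\end{equation}
Fix $a$ and put $z:=v^a/|v^a|$. Let $x^0\in\C^m$ be supported on block $a$, where it equals $1$ if the block is real and $(1,-i)^T$ if it is complex. Then $\Lambda[z]x^0=0$. The vector $x:=H^{-1}x^0$ has the same norm as the $a$-th block column of $H^{-1}$, and $U[z]x=0$. We have $x_b=0$ for $b>a$, and $|x_a|\le CL$. For $b<a$,
\[x_b=-U_{bb}[z]^{-1}\sum_{b'>b}U_{bb'}[z]\,x_{b'}.\]
The entries of the matrices $U_{bb'}[z]$ in this sum are independent and centered, with mean square modulus $\frac12$. They are also independent of the $x_{b'}$, which only depend on lower block rows of $U$. By \eqref{singular} and \eqref{window} we have $\|U_{bb}[z]^{-1}\|^2\le C/(n\rho_{ab}^2)$, where $\rho_{ab}$ is the distance from $[u^a]$ to the points of $\xi$ in block $b$. Induction on $a-b$ gives
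\[\E'|x|^2\le CL^2\prod_{b<a}\Big(1+\frac C{n\rho_{ab}^2}\Big)\le L^2e^{C\kappa}.\]
Summing over $a$ and using $e^\kappa\ge n$ proves the first bound in \eqref{inverse}. The second follows in the same way from $U[z]^TG^{-1}x^0=0$.

By Markov's inequality there is $K=e^{C_1\kappa}$, with an absolute constant $C_1\ge2$, such that with $\Prob'$-probability at least $\frac34$
\[|W|+|U|\le Cn\le K,\qquad|H^{-1}|\le KL,\qquad|G^{-1}|\le K/L.\]
Choose a real unit vector $z$ with $[z]$ at distance at least $c/n$ from $\xi$. Then $\|\Lambda[z]^{-1}\|\le Cn$ by \eqref{singular}, and
\[G^T=U[z]H^{-1}\Lambda[z]^{-1},\qquad H=\Lambda[z]^{-1}G^{-T}U[z].\]
After increasing $C_1$ we thus have $|G|\le KL$ and $|H|\le K/L$ on the same event. We may also assume $\|T^{-1}\|\le K$. Indeed, by Lemma \ref{jac} (2) and \eqref{separation}, the summands of $T$ have bounded dimension, bounded entries, and absolute determinants at least $ce^{-2\kappa}$.

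From $(FG^{-1},s)=T^{-1}(G^{-T}WG^{-1})$ we now get $|s|\le K^4/L^2$ and $|F|\le K^5/L$. Choose $L:=K^6$. Then $|s|\le K^{-8}\le\eta$ and $|Q|\le2/K$, so that $|Q^T\Lambda_sQ|\le1$.

It remains to bound the $|s_a|$ from below. Condition on $U$, and hence on $G$, and suppose $|G|\le KL$. The pencil $W$ is still a standard Gaussian vector for the norm $|\cdot|$, and $\re s_a$ is a linear functional of it. Let $s'$ be the $a$-th unit vector. The functional takes the value $1$ at $W=G^T\Lambda_{s'}G$, which has norm at most $2K^{14}$. So its standard deviation is at least $\frac12K^{-14}$, and the conditional probability of $|s_a|<K^{-16}$ is $O(K^{-2})$. There are at most $n\le K$ blocks. Hence \eqref{good} has $\Prob'$-probability at least $\frac34-O(1/K)\ge\frac12$, and Theorem \ref{gas} (2) is proved.\qed

\end{document}
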